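# A short proof of the dual-polar Orlicz–Minkowski theorem, with the sharp growth condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xing, Ye and Zhu proved existence, uniqueness and continuity of solutions to the general dual-polar Orlicz–Minkowski problem. We prove their full theorem in about a page, using only Blaschke's selection theorem, basic facts about support functions, and the convergence theorems for integrals. The proof needs a weaker growth condition than theirs. In a separate section we show that this weaker condition is necessary.

## 1. The theorem

Let $n\ge2$. Write $B$ for the unit ball of $\mathbb R^n$, $S$ for the unit sphere, and $du=d\sigma(u)$ for spherical measure. Let $\mathcal K$ be the space of compact convex sets containing the origin $o$, possibly with empty interior. It carries the Hausdorff metric $\|h_K-h_L\|_\infty$, where $h_K(u)=\max_{x\in K}\langle x,u\rangle$ for $u\in S$. Let $\mathcal K_+$ consist of those $K$ with $o\in\operatorname{int}K$, that is, with $h_K>0$. For such $K$, the polar body has radial function $\rho_{K^\circ}=1/h_K$.

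The data of the problem come from three classes.

- $\mathcal M$ is the set of nonzero finite Borel measures on $S$ that are not concentrated on a closed hemisphere.
- $\mathcal I$ is the set of continuous, strictly increasing $\varphi:(0,\infty)\to(0,\infty)$ with $\varphi(0+)=0$, $\varphi(1)=1$ and $\varphi(\infty)=\infty$.
- $\mathcal G$ is the set of continuous $G:(0,\infty)\times S\to(0,\infty)$ such that each $G(\cdot,u)$ increases strictly from $0$ to $\infty$.

We set $\varphi(0)=0$, $1/0=\infty$ and $G(\infty,u)=\infty$. The general dual volume of $L\in\mathcal K_+$, introduced in [2], and its homogeneous version, introduced in [8], are

$$\widetilde V_G(L)=\int_S G(\rho_L(u),u)\,du,\qquad \widehat V_G(L)=\inf\{\eta>0:\widetilde V_G(L/\eta)\le1\}.$$

The problem is to minimize

$$J_\mu(Q)=\int_S\varphi(h_Q)\,d\mu$$

over one of the two classes

$$\widetilde{\mathcal B}=\{Q\in\mathcal K_+:\widetilde V_G(Q^\circ)=\widetilde V_G(B)\},\qquad 
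\widehat{\mathcal B}=\{Q\in\mathcal K_+:\widehat V_G(Q^\circ)=\widehat V_G(B)\}.$$

Xing, Ye and Zhu assume that, for some $c>0$ and $q\ge n-1$,

$$G(t,u)\ge c\,t^q\qquad\text{for all }t\ge1,\ u\in S.\tag{P}$$

We assume only that

$$\int_S G\Big(\frac{\varepsilon}{|u-v|},u\Big)\,du=\infty\qquad\text{for all }v\in S,\ \varepsilon>0.\tag{D}$$

Condition (P) implies (D). Indeed, for $|u-v|\le\varepsilon$ the integrand is then at least $c\,\varepsilon^{n-1}|u-v|^{-(n-1)}$, which is not integrable near $v$ because $S$ has dimension $n-1$.

**Theorem 1.** *Let $\varphi\in\mathcal I$, and let $G\in\mathcal G$ satisfy (D). Let $\mathcal B$ be either $\widetilde{\mathcal B}$ or $\widehat{\mathcal B}$, and for $\mu\in\mathcal M$ put $m(\mu)=\inf_{Q\in\mathcal B}J_\mu(Q)$.*

*(a) The infimum is attained.*

*(b) If $\varphi$ and all $G(\cdot,u)$ are convex, the minimizer is unique.*

*(c) If $\mu_i,\mu\in\mathcal M$ and $\mu_i\to\mu$ weakly, then $m(\mu_i)\to m(\mu)$. If the minimizer $M$ for $\mu$ is unique, then any minimizers $M_i$ for $\mu_i$ converge to $M$.*

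### Previous proofs

Under (P), Theorem 1 is the main result of Xing, Ye and Zhu [8, Theorem 4.7 and Corollary 4.8], together with their Theorem 4.6. The case of ordinary volume, $G=t^n/n$, is due to Luo, Ye and Zhu [4]. It extends work of Petty [6] and Lutwak [5] on geominimal surface area.

The proof in [8] first solves the problem for discrete measures, using polytopes, and then approximates a general measure. This detour can be avoided by taking a minimizing sequence, as is done for volume in [4, Theorem 3.1] and for an Orlicz-norm variant in [8, Theorem 5.4]. That gives the simplest proof I know how to assemble from the literature.

Both routes rest on [8, Lemma 3.3], which extends Lutwak's [5, Lemma 3.2] and keeps the origin in the interior of the limit. Its proof compares $\widetilde V_G$ with a $q$th dual volume, rotates each body, inscribes a cone in each polar body, computes the radial function of the cone, and estimates its dual volume in spherical coordinates. The class $\widehat{\mathcal B}$ requires a second version of that lemma and a separate study of $\widehat V_G$ [8, Propositions 3.1 and 3.2].

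### What is new

1. We extend the constraint functional to all of $\mathcal K$ and evaluate it on the degenerate limit itself. The one-line inequality $h_K(u)\le R|u-v|$ then replaces the comparison with dual volumes, the rotations and the cone computation.
2. The homogeneous problem is a special case of the nonhomogeneous one, so it needs no theory of its own.
3. The hypothesis (P) is weakened to (D), and (D) is necessary for solvability for all $\varphi$ and $\mu$ (Theorem 2).

Existence and continuity come from a single compactness argument, with no polytopes and no discrete approximation. No result of [2], [4], [5] or [8] is used.

The segment bound in Step 2 and the midpoint argument in Step 3 are standard and appear in [4] and [8]. Step 1 uses the principle that a Lipschitz or Hölder function cannot vanish if a sufficiently negative power of it is integrable. This principle is familiar from thin-film equations [1] and nonlinear elasticity [3].

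## 2. Proof of Theorem 1

We use Blaschke's selection theorem in the following form: every bounded sequence in $\mathcal K$ has a subsequence converging in $\mathcal K$ [7, §1.8].

For every $K\in\mathcal K$ define

$$F(K)=\int_S G\Big(\frac1{h_K(u)},u\Big)\,du\ \in(0,\infty].$$

For $K\in\mathcal K_+$ we have $F(K)=\widetilde V_G(K^\circ)<\infty$, and by monotone and dominated convergence,

$$s\mapsto F(sK)\ \text{ decreases continuously and strictly from $\infty$ to $0$ on }(0,\infty).\tag{1}$$

Hence $\widehat V_G(K^\circ)$ is the unique $\eta$ with $F(\eta K)=1$. With $a=\widehat V_G(B)$, this gives

$$\widehat{\mathcal B}=\{Q\in\mathcal K_+:F(aQ)=F(aB)\}.$$

This is the class $\widetilde{\mathcal B}$ of the function $G(t/a,u)$. Rescaling $t$ does not affect membership in $\mathcal G$, condition (D), or convexity. So it suffices to treat $\mathcal B=\widetilde{\mathcal B}$.

### Step 1. The class $\mathcal B$ is closed in $\mathcal K$

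Let $Q_i\in\mathcal B$ and $Q_i\to K$, and choose $R>0$ with $K\subset RB$. Suppose that $h_K(v)=0$ for some $v\in S$. Every $x\in K$ then satisfies $\langle x,u\rangle\le\langle x,u-v\rangle$, so

$$h_K(u)\le R|u-v|\qquad(u\in S).$$

By Fatou's lemma and (D),

$$F(B)=\lim_i F(Q_i)\ \ge\ F(K)\ \ge\ \int_S G\Big(\frac1{R|u-v|},u\Big)\,du=\infty,$$

which is false. So $h_K>0$. The integrands of $F(Q_i)$ therefore converge uniformly to that of $F(K)$. Thus $F(K)=F(B)$ and $K\in\mathcal B$.

### Step 2. Existence and continuity

Let $\mu_i\to\mu$ weakly in $\mathcal M$. If $K_i\to K$ in $\mathcal K$, then $\varphi(h_{K_i})\to\varphi(h_K)$ uniformly. Since the masses $\mu_i(S)$ are bounded, it follows that

$$J_{\mu_i}(K_i)\to J_\mu(K).\tag{2}$$

**Claim.** *If $Q_i\in\mathcal B$ and $J_{\mu_i}(Q_i)-m(\mu_i)\to0$, then a subsequence of $(Q_i)$ converges to a minimizer for $\mu$.*

For every $Q\in\mathcal B$ we have $m(\mu_i)\le J_{\mu_i}(Q)\to J_\mu(Q)$, and hence

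$$\limsup_i J_{\mu_i}(Q_i)\le J_\mu(Q).\tag{3}$$

Suppose that $(Q_i)$ is unbounded. Along a subsequence there are points $R_iv_i\in Q_i$ with $R_i\to\infty$ and $v_i\to v$ in $S$. For fixed $t>0$, the segment $[o,tv_i]$ lies in $Q_i$ for large $i$. Apply (2) to these segments, and (3) to $Q=B$. Writing $x_+=\max\{x,0\}$, we get

$$\int_S\varphi\big(t\langle u,v\rangle_+\big)\,d\mu(u)=\lim_i J_{\mu_i}([o,tv_i])\le J_\mu(B).$$

Since $\mu\{u:\langle u,v\rangle>0\}>0$, the left side tends to $\infty$ as $t\to\infty$, by monotone convergence. This is a contradiction.

So $(Q_i)$ is bounded, and a subsequence converges to some $M\in\mathcal K$. Step 1 gives $M\in\mathcal B$. By (2) and (3), $J_\mu(M)\le J_\mu(Q)$ for all $Q\in\mathcal B$. This proves the claim.

For (a), apply the claim with $\mu_i=\mu$ and a minimizing sequence.

For (c), let $M_i$ be minimizers for $\mu_i$. By the claim, every subsequence of $(M_i)$ has a further subsequence converging to a minimizer for $\mu$. Along it, $m(\mu_i)\to m(\mu)$ by (2). Both assertions of (c) follow.

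### Step 3. Uniqueness

Under the hypotheses of (b), each function $s\mapsto G(1/s,u)$ is strictly convex, because $1/s$ is strictly convex and $G(\cdot,u)$ is convex and strictly increasing.

Suppose that $M_0\ne M_1$ are minimizers. Let $K=\frac12(M_0+M_1)$, so that $h_K=\frac12(h_{M_0}+h_{M_1})$. Since $h_{M_0}\ne h_{M_1}$ on a nonempty open set, $F(K)<F(B)$. By (1), $sK\in\mathcal B$ for some $0<s<1$. Then

$$m(\mu)\le J_\mu(sK)<J_\mu(K)\le\tfrac12\big(J_\mu(M_0)+J_\mu(M_1)\big)=m(\mu),$$

a contradiction. This completes the proof of Theorem 1. ∎

## 3. Condition (D) is necessary

This section is not needed for Theorem 1. It shows that the estimate in Step 1 loses nothing.

**Theorem 2.** *Suppose that $G\in\mathcal G$ fails (D), and let $\mathcal B$ be either $\widetilde{\mathcal B}$ or $\widehat{\mathcal B}$. Then there are a concave $\varphi\in\mathcal I$ and a measure $\mu=\sigma+\lambda\delta_v\in\mathcal M$ such that $J_\mu$ has no minimizer in $\mathcal B$.*

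Thus, for $G\in\mathcal G$, the problem is solvable for all $\varphi\in\mathcal I$ and all $\mu\in\mathcal M$ if and only if (D) holds.

When $G(t,u)=g(t)$, polar coordinates about $v$ show that (D) is equivalent to

$$\int_1^\infty g(t)\,t^{-n}\,dt=\infty.$$

For example, Theorem 1 covers $g(t)=t^{n-1}/\log(e+t)$, which fails (P). Theorem 2 applies to $g(t)=t^q$ for every $0<q<n-1$.

**Proof.** Statement (1) and the reduction following it do not use (D), so we may take $\mathcal B=\widetilde{\mathcal B}$. Fix $v$ and $\varepsilon$ for which the integral in (D) is finite. For $r\ge0$ put

$$\mathcal A_r=\{K\in\mathcal K:F(K)\le F(B),\ h_K(v)\le r\}.$$

We will choose $\varphi$ so steep at $0$ that every member of $\mathcal B$ is beaten by a member of $\mathcal A_0$.

*The class $\mathcal A_0$ is nonempty.* Let $H=\{x\in B:\langle x,v\rangle\le0\}$. If $\theta$ is the angle between $u$ and $v$, then

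$$h_H(u)=\sin\big(\min\{\theta,\pi/2\}\big)\ge\sin(\theta/2)=|u-v|/2.$$

For $s\ge2/\varepsilon$, the integrand of $F(sH)$ is therefore dominated by the integrable function $G(\varepsilon/|u-v|,u)$. Hence $F(sH)\to0$ as $s\to\infty$, and we can fix $K_0=sH\in\mathcal A_0$.

*A uniform modulus.* Let $\Phi$ be the set of concave $\varphi\in\mathcal I$ with $\varphi(t)\ge t/2$ for all $t$. By concavity, every $\varphi\in\Phi$ satisfies

$$\varphi(t)\le\max\{1,t\},\qquad \varphi\text{ is $\delta^{-1}$-Lipschitz on $[\delta,\infty)$ for }0<\delta\le1.\tag{4}$$

Define

$$b_\varphi(r)=\inf_{K\in\mathcal A_r}\int_S\varphi(h_K)\,du,\qquad 
\omega(r)=\sup_{\varphi\in\Phi}\big(b_\varphi(0)-b_\varphi(r)\big).$$

With $A=\int_S\max\{1,h_{K_0}\}\,du$, we have $0\le b_\varphi(r)\le b_\varphi(0)\le A$. The function $\omega$ is nondecreasing and takes values in $[0,A]$.

We claim that $\omega(r)\to0$ as $r\to0$. Otherwise there are $\gamma>0$, $\varphi_i\in\Phi$ and $K_i\in\mathcal A_{1/i}$ with

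$$\int_S\varphi_i(h_{K_i})\,du\le b_{\varphi_i}(0)-\gamma.\tag{5}$$

Then $\int_S h_{K_i}\,du\le2A$. Since $h_{K_i}(u)\ge\langle x,u\rangle_+$ for $x\in K_i$, the sequence $(K_i)$ is bounded. Pass to a subsequence with $K_i\to K$.

Fatou's lemma gives $K\in\mathcal A_0$. In particular $F(K)<\infty$, so $h_K>0$ almost everywhere. By (4), the functions $\varphi_i(h_K)-\varphi_i(h_{K_i})$ are uniformly bounded and tend to $0$ almost everywhere. But their integrals are at least $\gamma$, by (5) and $K\in\mathcal A_0$. This contradiction proves the claim.

*The example.* Choose $1\ge r_1>r_2>\cdots\to0$ with $\omega(r_k)\le2^{-k}A$, and set

$$\varphi(t)=\frac t2+\sum_{k\ge1}2^{-k-1}\min\{1,t/r_k\},\qquad \mu=\sigma+4A\,\delta_v.$$

Then $\varphi\in\Phi$ and $\mu\in\mathcal M$. Given $r>0$, let $k$ be the least index with $r_k\le r$. We have

$$\omega(r)\le2^{1-k}A<4A\,\varphi(r).$$

Every $Q\in\mathcal B$ has $r=h_Q(v)>0$ and lies in $\mathcal A_r$. Hence

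$$J_\mu(Q)\ge b_\varphi(r)+4A\,\varphi(r)>b_\varphi(r)+\omega(r)\ge b_\varphi(0).\tag{6}$$

On the other hand, let $K\in\mathcal A_0$ and $\delta>0$. Then $K+\delta B\in\mathcal K_+$ and $F(K+\delta B)\le F(B)$. By (1), $s(K+\delta B)\in\mathcal B$ for some $0<s\le1$, so $\inf_{\mathcal B}J_\mu\le J_\mu(K+\delta B)$. Letting $\delta\to0$ and using $h_K(v)=0$, we obtain

$$\inf_{\mathcal B}J_\mu\le J_\mu(K)=\int_S\varphi(h_K)\,du.$$

Thus $\inf_{\mathcal B}J_\mu\le b_\varphi(0)$. By (6), the infimum is not attained. ∎

## References

[1] F. Bernis and A. Friedman, *Higher order nonlinear degenerate parabolic equations*, J. Differential Equations 83 (1990), 179–206.

[2] R. J. Gardner, D. Hug, W. Weil, S. Xing and D. Ye, *General volumes in the Orlicz–Brunn–Minkowski theory and a related Minkowski problem I*, arXiv:1802.09572.

[3] T. J. Healey and S. Krömer, *Injective weak solutions in second-gradient nonlinear elasticity*, ESAIM Control Optim. Calc. Var. 15 (2009), 863–871.

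[4] X. Luo, D. Ye and B. Zhu, *On the polar Orlicz–Minkowski problems and the $p$-capacitary Orlicz–Petty bodies*, arXiv:1802.07777.

[5] E. Lutwak, *The Brunn–Minkowski–Firey theory II: Affine and geominimal surface areas*, Adv. Math. 118 (1996), 244–294.

[6] C. M. Petty, *Geominimal surface area*, Geom. Dedicata 3 (1974), 77–97.

[7] R. Schneider, *Convex Bodies: The Brunn–Minkowski Theory*, 2nd ed., Cambridge University Press, 2014.

[8] S. Xing, D. Ye and B. Zhu, *The general dual-polar Orlicz–Minkowski problem*, arXiv:1910.02178.

Theorem numbers for [4] and [8] refer to the arXiv versions.
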